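\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\Fl}{{\mathscr{F}\!l}}
\newcommand{\Per}{{\mathscr{P}\!er}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\adR}{\mathrm{alg.dR}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\OB}{\mO\mB_{\dR,\log}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
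\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\begin{document}
\title{A direct proof of Grothendieck-Messing theory for locally analytic Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang proved that a locally analytic infinite-level Shimura variety is the
pull-back of a period domain along a map of de Rham stacks. His theorem holds
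for every Shimura datum and has a logarithmic form on toroidal
compactifications. We give a short proof that uses neither geometric Sen theory
nor $D$-modules on stacks. The de Rham comparison isomorphism provides a period
matrix on a toric cover. In the coordinates given by this matrix, derived
locally analytic vectors are computed by the de Rham complex of a polydisc. This
exhibits the locally analytic Shimura variety as an intersection of open tubes
in a smooth fibration, and the Cartesian squares follow.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is to simplify the proof of the main theorem of
\cite{Jiang}, which describes the infinitesimal structure of locally analytic
Shimura varieties.

Fix a Shimura datum $(\mathbf{G},\mathbf{X})$ of dimension $d$, a prime $p$, an
isomorphism $\mathbb{C}\cong\bar{\QQ}_p$, and a neat level $K^pK_{p,0}$. Let
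$L\subset\bar{\QQ}_p$ be the completion of the reflex field, and put
$G:=\mathbf{G}^c$. Let $\mX$ be a smooth toroidal compactification at this level
with normal crossings boundary, viewed as a rigid space over $\Cp$. Shrinking
the level at $p$ gives a tower of finite Kummer \'etale covers $\mX_K\to\mX$
defined over $L$. We write $\mX_K^\circ$ for the complement of the boundary.

In the category of Tate stacks one can form the uncompleted limit
$\mX^\sm:=\varprojlim_K\mX_K$. It carries the algebra $\mO^\la$ of locally
analytic vectors in the completed structure sheaf, studied by Pan (\cite{Pan})
and Rodr\'iguez Camargo (\cite{RCShimura}). The \emph{locally analytic Shimura
variety} $\mX^\la$ is the relative spectrum of $\mO^\la$.

\subsection{The period map and the main theorem}

Let $\Fl$ and $\mF$ be the flag varieties of Hodge-Tate filtrations and of Hodge
filtrations. The period domain $\Per$ classifies a filtration of each kind
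together with an isomorphism of their graded pieces (Definition \ref{dfnPer}).
It appears for local Shimura varieties in \cite{DRC}. The Hodge-Tate comparison
gives a period map $\pi^\la_{\GM\HT}:\mX^\la\to\Per/G$, where $G$ acts by moving
the Hodge filtration. Put
\[
\mX^{\adR,\sm}_{\log}:=\varprojlim_K(\mX_K)^{\adR}_{\log},\qquad
\mX^{\circ,\dR,\sm}:=\varprojlim_K(\mX^\circ_K)^{\dR}.
\]
The de Rham stacks used here are recalled in Section \ref{secPrelim}.

\begin{thm}[{\cite[Theorems 1.3.3 \& 3.4.6]{Jiang}}]\label{thmMain}
(1) There are $\underline{\Gal_L}$-equivariant commutative diagrams of Tate
stacks
\begin{equation}\label{eqTop}
\begin{tikzcd}[column sep=large]
\mX^\la\arrow[r,"\pi^\la_{\GM\HT}"]\arrow[d]
 &\Per/G\arrow[r]\arrow[d]&\Fl\arrow[d]\\
\mX^\sm\arrow[r,"\pi^\sm_{\GM\HT}"]
 &\Per^{\dR/\mF}/G\arrow[r]&\Fl/(\fg^0/\fn^0)^\dagger
\end{tikzcd}
\end{equation}
and
\begin{equation}\label{eqBottom}
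\begin{tikzcd}[column sep=large]
\mX^\sm\arrow[r,"\pi^\sm_{\GM\HT}"]\arrow[d]
 &\Per^{\dR/\mF}/G\arrow[r]\arrow[d]&\mF/G\arrow[d]\\
\mX^{\adR,\sm}_{\log}\arrow[r,"\pi^{\adR}_{\GM\HT}"]
 &\Per^{\dR/\mF^{\adR}}/G\arrow[r]&\mF^{\adR}/G
\end{tikzcd}
\end{equation}
in which all four squares are Cartesian. The rows of \eqref{eqBottom} compose to
the Grothendieck-Messing period maps.

(2) Away from the boundary, there is a $\underline{\Gal_L}$-equivariant
Cartesian square
\begin{equation}\label{eqOpen}
\begin{tikzcd}[column sep=large]
\mX^{\circ,\la}\arrow[r,"\pi^\la_{\GM\HT}"]\arrow[d]&\Per/G\arrow[d]\\
\mX^{\circ,\dR,\sm}\arrow[r,"\pi^\dR_{\GM\HT}"]&\Per^\dR/G.
\end{tikzcd}
\end{equation}
If the diamond $\varprojlim_K\mX_K^{\circ,\diamond}$ is represented by a
perfectoid space $\mX_\infty^\circ$, for instance if
$\mX_\infty^\circ\sim\varprojlim_K\mX^\circ_K$, then
$\mX^{\circ,\dR,\sm}\cong(\mX^\circ_\infty)^\dR$.
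\end{thm}

The proof in \cite{Jiang} computes $\mO^\la\otimes_{\mO^\sm}\mO^\la$ by
geometric Sen theory. It thus depends on the decompletion of Banach modules in
\cite{RCSen}, and on the calculation of the Sen operator and the vanishing
theorem in \cite{RCShimura}. At finite level, it identifies sheaves on
logarithmic de Rham stacks with $D$-modules, and it compares vector bundles on
algebraic and analytic de Rham stacks.

We use none of these results, and we take only definitions from \cite{Jiang}.
Besides generalities on Tate stacks, our inputs are the Kodaira-Spencer
isomorphism, the de Rham comparison isomorphism, Abhyankar's lemma and almost
purity. They are stated in Theorems \ref{thmInput} and \ref{thmToric}, and the
original proof needs all of them too.

\subsection{Period matrices and tubes}

Adjoin all roots of a system of toric coordinates to a small piece of the tower.
This gives a perfectoid algebra $B$ with an action of $K\times\Gamma$, where
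$\Gamma=\hat{\ZZ}^d$. The comparison isomorphism yields $\omega\in G(B)$ with
\[
k(\omega)=\omega k\quad(k\in K),\qquad
\gamma(\omega)=\exp(-\theta(\gamma))\,\omega\quad(\gamma\in\Gamma),
\]
where $\theta$ is the Kodaira-Spencer map. Derived locally analytic vectors are
the cohomology of $K\times\Gamma$ on germs of $B$-valued analytic functions of
$g\in G$. We use $\omega g$ as the variable instead of $g$. Then $K$ fixes all
the coordinates, while $\Gamma$ translates $d$ of them and fixes the rest. The
Poincar\'e lemma removes the translated coordinates. What remains is the
following description (Theorem \ref{thmTube}): \emph{$\mX^\la$ is locally an
intersection of open tubes in $\mX^\sm\times_{\mF/G}\Per/G$, with radii tending
to zero.} This gives the left square of \eqref{eqTop}. The other squares need
only parallel transport, the inverse function theorem and the homogeneity of
$\Per$.

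Several of the ideas have precedents. Expansions of locally analytic vectors in
periods minus their finite-level approximations are due to Berger-Colmez
(\cite{BC}). They were carried out, using Sen theory, for modular curves in
\cite[\S4]{Pan} and for unitary Shimura curves in \cite{QS}. The transformation
law of $\omega$ is a coordinate form of the description of the period sheaf
$\mO\mathbb{C}_{\log}$ in \cite[\S5]{RCShimura}. Our calculation of
$\Gamma$-cohomology is of the same kind as those for overconvergent Higgs-Tate
algebras in \cite{AGT} and \cite{Wang}. The plan of descending the de Rham
torsor and then applying Kodaira-Spencer comes from \cite{Jiang}, where the
descent is credited to Qixiang Wang. We follow \cite{ABLRS} and \cite{Jiang} in
the use of descendability. Our contribution is to make the substitution
$g\mapsto\omega g$ before taking cohomology, so that no Sen theory is required,
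and to deduce Theorem \ref{thmMain} from the tubes.

\begin{rmk}
The analytic Hodge-Tate stack of \cite{ALRS} gives a conceptual explanation of
decompletion by locally analytic vectors; see also \cite[\S1.4]{QY}. We do not
use that theory.
\end{rmk}

\subsection{Organization of the paper}

Section \ref{secPrelim} contains what we need about Tate stacks and de Rham
stacks. Section \ref{secSV} computes $\mO^\la$ and proves Theorem \ref{thmMain}.

\subsection{Notation}

Let $\Pi$ be the Galois group of the tower over $\mX$. It is a quotient of
$K_{p,0}$, and it has a natural homomorphism $\rho:\Pi\to G(\QQ_p)$, which need
not be injective. A \emph{level} is an open normal subgroup $K\subset\Pi$. We
fix compatible roots of unity in $\Cp$. They trivialize the Tate twists and
determine $t\in B_\dR^+$. Norms on uniform Banach algebras are spectral norms.

Algebraic groups and varieties are analytified when viewed as stacks, and all
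limits and quotients are formed in Tate stacks over $\QQ_p$. Dividing a stack
over $\Cp$ or $\bar{\QQ}_p$ by $G$ is the same as dividing it by the base change
of $G$. Our $\mX^?$, $\mX^{\circ,?}$ and $\mF$ are denoted
$\mX^{\mathrm{tor},?}_{K^p}$, $\mX^?_{K^p}$ and $\Fl^\std_{G,\mu}$ in
\cite{Jiang}. As in the proof given there, the Lie algebra in \eqref{eqTop} is
$\fg=\Lie\mathbf{G}^c$.

\section{Preliminaries on Tate stacks}\label{secPrelim}

The reference for this section is \cite{RCdR}, which builds on the work of
Clausen-Scholze. Subsection \ref{subsecTate} gives criteria for surjections and
for Cartesian squares. Subsection \ref{subsecDR} shows that equality in an
analytic de Rham stack is a topological condition. Subsection \ref{subsecLog}
recalls the logarithmic variant.

\subsection{Surjections and groupoids}\label{subsecTate}

Tate stacks form an $\infty$-topos of sheaves on bounded affinoid
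$\QQ_p$-algebras for the $!$-topology. Its effective epimorphisms are called
\emph{$!$-surjections}. We use the following standard facts.

\begin{thm}[{\cite[\S\S2--3]{RCdR}, \cite[\S3]{And}}]\label{thmFound}
(1) Bounded affinoid algebras include complete Tate Huber pairs and are closed
under colimits. Each such $A$ has a spectral space $\Spa A$, whose open subsets
define substacks of $\AnSpec A$. The elements of the ideal
$\Nil^\dagger(A)=\bigcap_np^nA^\circ$ are the $f$ with $|f|\le|p|^n$ on $\Spa A$
for all $n$. The quotient $\bar A:=A/\Nil^\dagger(A)$ is concentrated in degree
$0$, and $\Nil^\dagger(\bar A)=0$ and $\Spa\bar A=\Spa A$.

(2) The analytic structure of a pair $(A,A^+)_\square$ does not change if we
adjoin topologically nilpotent elements to $A^+$ or take its integral closure.

(3) \'Etale covers of rigid spaces are $!$-surjections. So is
$\AnSpec B\to\AnSpec A$ whenever $B$ is a descendable $A$-algebra with the
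induced analytic structure.
\end{thm}

\begin{lem}\label{lemSplit}
Let $A_0\to A_1\to\cdots\to B$ be maps of complete Tate Huber pairs over
$\QQ_p$, whose analytic structures are all induced from $A_0$. Suppose that each
$A_n\to B$ has a continuous $A_n$-linear retraction. Then
$\AnSpec B\to\varprojlim_n\AnSpec A_n$ is a $!$-surjection.
\end{lem}
\begin{proof}
Put $A=\varinjlim_nA_n$. The map $A\to B$ is the sequential colimit of the split
maps $A\to A\otimes_{A_n}B$. These are descendable of index $\le1$, so the
colimit is descendable of index $\le2$ by \cite[Lemma 11.22]{BS} (see
\cite[\S2.7]{Mann} for the solid setting). Apply Theorem \ref{thmFound} (3).
\end{proof}

We call a morphism of groupoid objects
$(R\rightrightarrows W)\to(R'\rightrightarrows W')$ \emph{Cartesian} if
$R\to W\times_{W',p_1}R'$ is an isomorphism.

\begin{lem}\label{lemGroupoid}
For a Cartesian morphism of groupoid objects, we have
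$W\cong W'\times_{W'/R'}W/R$.
\end{lem}
\begin{proof}
The induced map of nerves is a Cartesian transformation, so this is descent in
an $\infty$-topos (\cite[Theorem 6.1.3.9]{HTT}).
\end{proof}

The groupoids that we construct are formal or overconvergent neighborhoods in
rigid spaces, and their nerves involve only flat base changes. They can
therefore be specified by ordinary identities between maps, with no further
coherence data.

\subsection{Analytic de Rham stacks}\label{subsecDR}

The \emph{analytic de Rham stack} $W^\dR$ is the sheafification of
$A\mapsto W(\bar A)$. For $W\to W'$, one puts
$W^{\dR/W'}:=W^\dR\times_{(W')^\dR}W'$. The algebraic de Rham stack $W^{\adR}$
is defined in the same way with nilpotent ideals. We always take $W^{\adR}$
relative to the ground field, whereas $W^\dR$ is absolute.

\begin{thm}[{\cite[\S\S5.1--5.2]{RCdR}}]\label{thmDR}
The functor $(-)^\dR$ commutes with finite limits. If $W\to W'$ is a smooth map
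of rigid spaces, then $W^{\dR/W'}$ is the quotient of $W$ by the overconvergent
neighborhood of the diagonal in $W\times_{W'}W$, that is, by the limit of its
open neighborhoods. In particular, $W^{\dR/W'}=W$ if the map is \'etale. For
smooth $W$, the stack $W^{\adR}$ is the quotient of $W$ by the formal
neighborhood of the diagonal.
\end{thm}

\begin{lem}\label{lemClose}
Let $W$ be a rigid space over $\QQ_p$ or $\Cp$, or a perfectoid space over
$\QQ_p$. Then $W^\dR$ is $0$-truncated. Two points $a,b\in W(\bar A)$ have the
same image in $W^\dR(A)$ if and only if $(a,b)$ maps $\Spa A$ into the diagonal
of $|W\times_{\QQ_p}W|$.
\end{lem}
\begin{proof}
Since $\Spa\bar A=\Spa A$, open covers of $W$ induce open covers of $W^\dR$. We
may thus assume that $W=\Spa(B,B^+)$. Each $W(\bar A)$ is then a set, which
gives the first claim.

The topological condition says that $|a(f)-b(f)|\le|p|^n$ on $\Spa A$ for all
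$f\in B$ and all $n$. Each of these inequalities defines a substack of
$\AnSpec A$. Hence they all hold if $a$ and $b$ agree locally.

Conversely, the inequalities give $a(f)=b(f)$ for all $f\in B$, because
$\Nil^\dagger(\bar A)=0$. Let $B_0\subset B$ be a ring of definition. A
continuous map from a profinite set to $B$ is locally constant modulo $p^nB_0$.
So $a-b$ sends it into $p^n\bar A^\circ$ for every $n$, and hence to zero. Thus
$a=b$ as maps of condensed rings.
\end{proof}

We say that two points of $W(A)$ are \emph{close} if they agree in $W^\dR(A)$.
Close points factor through the same open subspaces. By Theorem \ref{thmDR},
closeness in a fiber product can be tested on the factors. Moreover, a lift of
one of two close points along an \'etale map determines a close lift of the
other.

\begin{lem}\label{lemLimit}
Let $(W_n)$ be a tower of rigid spaces with \'etale transition maps, and let
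$W_\infty$ be a perfectoid space representing $\varprojlim_nW_n^\diamond$.
Suppose that $W_\infty\to\varprojlim_nW_n$ and $W_0\to W_0^\dR$ are
$!$-surjections. Then $W_\infty^\dR\cong\varprojlim_nW_n^\dR$, and
$W_\infty\to W_\infty^\dR$ is a $!$-surjection.
\end{lem}
\begin{proof}
By \'etaleness, $\varprojlim W_n=W_0\times_{W_0^\dR}\varprojlim W_n^\dR$. So
$W_\infty\to\varprojlim W_n^\dR$ is a $!$-surjection. Two geometric points of
$W_\infty$ that agree in every $W_n$ are equal. Hence the diagonal of
$|W_\infty\times W_\infty|$ is the intersection of the preimages of the
diagonals of the $|W_n\times W_n|$. By Lemma \ref{lemClose},
$W^\dR_\infty\to\varprojlim W_n^\dR$ is a monomorphism. Both claims follow.
\end{proof}

\begin{cor}\label{corCp}
We have $(\Spa\Cp)^\dR=\AnSpec\bar{\QQ}_p$. If $W$ is smooth over $\Cp$, then
$W\to W^\dR$ is a $!$-surjection.
\end{cor}
\begin{proof}
Write $\bar{\QQ}_p$ as an increasing union of finite extensions $L_n$ of
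$\QQ_p$. Each $L_n\to\Cp$ splits by the Hahn-Banach theorem, so Lemmas
\ref{lemSplit} and \ref{lemLimit} apply to $W_n=\Spa L_n=W_n^\dR$. This proves
both claims for $W=\Spa\Cp$. In general, factor the map as
$W\to W^{\dR/\Cp}\to W^\dR$.
\end{proof}

\begin{rmk}\label{rmkRelative}
Let $W'$ be smooth over $\Cp$. The map $(W')^\dR\to((W')^{\adR})^\dR$ is a
monomorphism, because the formal neighborhood of the diagonal has the same
$\bar A$-points as $W'$. So for $W\to W'$ we have
$W^{\dR/(W')^{\adR}}=W^\dR\times_{(W')^\dR}(W')^{\adR}$.
\end{rmk}

\subsection{Logarithmic de Rham stacks}\label{subsecLog}

\begin{dfn}
Let $W$ be an fs log smooth rigid space, and let
$\hat\Delta_W\rightrightarrows W$ be the union of the logarithmic infinitesimal
neighborhoods of the diagonal (\cite[\S\S5--6]{Kato}). If
$d\log T_1,\dots,d\log T_d$ is a basis of $\Omega^1_{W,\log}$, then its algebra
of functions is
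\[
\mO_W[[\ell_1,\dots,\ell_d]],\qquad\ell_i=\log(p_2^*T_i/p_1^*T_i).
\]
We put $W^{\adR}_{\log}:=W/\hat\Delta_W$.
\end{dfn}

By this local description, a log \'etale map induces a Cartesian morphism of
these groupoids.

\begin{rmk}
In \cite[\S2.7]{Jiang}, the groupoid is defined by the completed \v Cech nerve
of $\Omega^\bullet_{W,\log}\to\mO_W$. The two definitions agree. Indeed, let
$\mathcal{P}^n$ be the algebra of functions on the $n$-th term of the nerve of
$\hat\Delta_W$. Let $\mathcal{K}^n$ be the log de Rham complex of
$\mathcal{P}^{n+1}$ along the last factor. By the formal Poincar\'e lemma,
$\mathcal{P}^\bullet\to\mathcal{K}^\bullet$ is a filtered quasi-isomorphism of
cosimplicial algebras. As a graded algebra, the resolution $\mathcal{K}^0$ of
$\mO_W$ is a power series algebra over $\Omega^\bullet_{W,\log}$. Its
$(n+1)$-fold completed tensor power is $\mathcal{K}^n$, so
$\mathcal{K}^\bullet$ computes the \v Cech nerve.
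\end{rmk}

\section{Locally analytic Shimura varieties}\label{secSV}

Subsection \ref{subsecSetup} states the Hodge-theoretic input, and Subsection
\ref{subsecFinite} treats finite level. In Subsection \ref{subsecCharts} we
introduce charts and define $\mX^\la$. Subsection \ref{subsecMatrix} constructs
the period matrix, and Subsection \ref{subsecTube} uses it to compute $\mO^\la$.
We conclude in Subsection \ref{subsecProof}.

\subsection{Set-up}\label{subsecSetup}

\begin{notation}
A Hodge cocharacter $\mu$ grades each $V\in\Rep(G)$ as
$V_{\Cp}=\bigoplus_jV^j$, where $\mu$ has weight $-j$ on $V^j$. Let $M$ be the
centralizer of $\mu$. Let $P=MN$ and $P^\std=MN^\std$ be the stabilizers of the
filtrations $\bigoplus_{i\le j}V^i$ and $\bigoplus_{i\ge j}V^i$ respectively.
Since $\mu$ is minuscule, $\fn:=\Lie N=\fg^{-1}$ is abelian. Put
\[
\Fl:=P\backslash G,\qquad\mF:=P^\std\backslash G,\qquad H:=N\backslash G.
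\]
For $z\in\Fl$, let $N_z$ be the unipotent radical of its stabilizer. The
groupoid $G^0/N^0\rightrightarrows\Fl$ has one arrow $z\to zg$ for each coset
$N_zg$. We write $(\fg^0/\fn^0)^\dagger$ for the overconvergent neighborhood of
its unit section.
\end{notation}

\begin{notation}[de Rham torsor]
For $V\in\Rep(G)$, let $V_\dR$ be the canonical extension of the associated
automorphic bundle, with its Hodge filtration and its integrable log connection
(\cite{Harris}, \cite{Milne}). Let $\mG\to\mX$ be the $G$-torsor of tensor
isomorphisms $V\otimes\mO\cong V_\dR$. The Hodge filtration gives a
$G$-equivariant map $\varphi:\mG\to\mF$, whose quotient $\mX\to\mF/G$ is the
\emph{Grothendieck-Messing period map}. These objects are defined over $L$.

A \emph{frame} is a tensor isomorphism of graded functors
$\gr^\bullet V_\dR\cong V^\bullet\otimes\mO$. Frames exist \'etale locally. In a
frame, the graded connection $\gr\nabla$ is an $\fn$-valued logarithmic
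$1$-form $\theta$.
\end{notation}

\begin{thm}\label{thmInput}
(1) (Kodaira-Spencer isomorphism) The map
$\theta:(\Omega^1_{\mX,\log})^\vee\to\fn\otimes\mO$ is an isomorphism.
Equivalently, $d\varphi$ maps the horizontal logarithmic tangent bundle of $\mG$
isomorphically onto $\varphi^*T_\mF$.

(2) (de Rham comparison) Let $\underline V$ be the local system attached to $V$
and $\rho$. On the pro-Kummer \'etale site of the model of $\mX$ over $L$, there
are isomorphisms
\[
\underline V\otimes\OB\cong V_\dR\otimes\OB.
\]
They are functorial in $V$ and respect tensor products, filtrations and
connections.
\end{thm}

Away from the boundary, (1) says that the Borel embedding is open. At the
boundary it follows from \cite[Proposition 3.4]{Mumford}. For (2), see
\cite[Theorems 3.2.12 \& 5.3.1]{DLLZ} and \cite[\S\S2.2, 4.2]{RCShimura}.

\begin{dfn}\label{dfnPer}
The \emph{period domain} is
\[
\Per:=M\backslash\bigl(H\times(N^\std\backslash G)\bigr).
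\]
It classifies a filtration $\Fil_\bullet\in\Fl$, a filtration
$\Fil^\bullet\in\mF$, and a tensor isomorphism $\gr_j\cong\gr^j(-j)$. This
description, with its Tate twists, defines the action of $\underline{\Gal_L}$.
Right translation on the two factors gives commuting actions $*_\HT$ and $*_\GM$
of $G$. Quotients by $G$ always refer to $*_\GM$.

Put $\mY:=\mX\times_{\mF/G}\Per/G$. A frame identifies $\mY\to\mX$ with the
trivial fibration with fiber $H$.
\end{dfn}

\subsection{Grothendieck-Messing theory at finite level}\label{subsecFinite}

We treat two cases together:
\begin{equation}\label{eqCases}
(\mD,\mF^\natural)=(\mX^{\adR}_{\log},\mF^{\adR})
\quad\text{or}\quad
(\mD,\mF^\natural)=((\mX^\circ)^\dR,\mF^\dR).
\end{equation}
In the second case, every object over $\mX$ is restricted to $\mX^\circ$.

\begin{prop}\label{propFinite}
The torsor $\mG$ descends to a $G$-torsor $\bar\mG\to\mD$, and there is a
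$G\times\underline{\Gal_L}$-equivariant Cartesian square
\[
\begin{tikzcd}
\mG\arrow[r,"\varphi"]\arrow[d]&\mF\arrow[d]\\
\bar\mG\arrow[r]&\mF^\natural.
\end{tikzcd}
\]
Points of $\mG$ with the same image in $\bar\mG$ are close.
\end{prop}
\begin{proof}
We first work with the models over $L$. Then $\mD=\mX/R$ and
$\mF^\natural=\mF/R_\mF$. Here $R$ and $R_\mF$ are the (logarithmic) formal
neighborhoods of the diagonals in the first case, and the overconvergent ones in
the second.

In local coordinates, let $\nabla_i$ be the components of $\nabla$ in the basis
$d\log T_i$. The Taylor series
\[
p_2^*v\longmapsto\sum_{\beta\in\mathbb{N}^d}
p_1^*(\nabla^\beta v)\,\ell^\beta/\beta!
\]
is the usual stratification $p_2^*V_\dR\cong p_1^*V_\dR$ on $\hat\Delta_\mX$. It
is independent of the coordinates, is compatible with tensor products, and
satisfies the cocycle condition. On an affinoid in $\mX^\circ$, the $\nabla_i$
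are bounded operators, so the series converges for small $|\ell|$. The same
identities then hold on the overconvergent neighborhood, since convergent power
series inject into formal ones. In both cases we obtain an action
$\tau:\mG\times_\mX R\to\mG$ that commutes with $G$. Let $\bar\mG$ be the
quotient. By Lemma \ref{lemGroupoid}, it is a $G$-torsor on $\mD$ whose
pull-back is $\mG$. The maps $\mathrm{pr}_1$ and $\tau$ agree on the unit
section, so the source and target of any arrow are close.

For the same reason, $(\varphi\circ\mathrm{pr}_1,\varphi\circ\tau)$ takes values
in $R_\mF\subset\mF\times\mF$. This gives a morphism of groupoids, and a map
\[
\mG\times_\mX R\longrightarrow\mG\times_\mF R_\mF
\]
over $\mG$. Locally on $\mG$, the map is given by $d$ formal (resp.\ convergent)
power series in $d$ variables without constant term. Its linear part is
invertible by Theorem \ref{thmInput} (1). By the formal (resp.\ analytic)
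inverse function theorem, it is an isomorphism. Lemma \ref{lemGroupoid} now
gives the Cartesian square over $L$.

To pass to $\Cp$ in the first case, we extend scalars. In the second case, we
take the product over $L$ of the top row with $\Spa\Cp$, and of the bottom row
with $(\Spa\Cp)^\dR$. This preserves all the assertions, and
$\underline{\Gal_L}$ acts through the new factors.
\end{proof}

\subsection{Charts at infinite level}\label{subsecCharts}

\begin{construction}\label{consChart}
Let $\mB^d$ be the closed unit polydisc with boundary divisor
$T_1\cdots T_d=0$. Let $\mB^d_m\to\mB^d$ be the cover obtained by adjoining the
$T_i^{1/m}$. The space $\mX$ has an \'etale cover by affinoids $U_0$, each with a
frame and with a strictly \'etale map to $\mB^d$ that is a composite of rational
embeddings and finite \'etale maps. We take these data to be defined over a
finite extension of $L$.

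A \emph{chart} is a rational subset $U\subset U_0\times_\mX\mX_{K_U}$, for such
a $U_0$ and some level $K_U$. For $K\subset K_U$, let $U_K=\Spa A_K$ be its
preimage at level $K$. Put $U^\sm=\varprojlim_KU_K$ and
$A^\sm=\varinjlim_KA_K$. Let $U_{K,m}=\Spa A_{K,m}$ be the normalization of
$U_K\times_{\mB^d}\mB^d_m$, and let $B$ be the completion of
$\varinjlim_{K,m}A_{K,m}$. The group $K_U\times\Gamma$ acts on $B$, where
$\Gamma=\hat{\ZZ}^d$ multiplies the $T_i^{1/m}$ by roots of unity. By normality,
$A_{K,m}^\Gamma=A_K$.
\end{construction}

\begin{thm}[{\cite[\S\S4.2, 5.3, 5.4, 6.1]{DLLZfound},
\cite[Theorem 7.9]{Scholze}}]\label{thmToric}
(1) (Abhyankar's lemma) The algebras $B^K$ and $B$ are perfectoid. For each $K$
and all sufficiently divisible $m$, there is a decomposition of Banach modules
\[
B^K=\widehat{\bigoplus}_{\alpha\in(\QQ\cap[0,1/m))^d}A_{K,m}\,T^\alpha .
\]

(2) (Almost purity) For $K'\subset K$, the extension $B^{K'}/B^K$ is finite
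\'etale and Galois with group $K/K'$. Its trace is almost surjective on
power-bounded elements. We have $H^i_{\mathrm{cont}}(K,B)=0$ for $i>0$.
\end{thm}

\begin{lem}\label{lemCover}
The map $\Spa B\to U^\sm$ is a $!$-surjection.
\end{lem}
\begin{proof}
The ring $B^+$ is the completion of an integral extension of $A_K^+$, so the
analytic structures are induced. By Lemma \ref{lemSplit}, it is enough to split
each $A_K\to B$. The map $A_K\to A_{K,m}$ splits by averaging, and
$A_{K,m}\to B^K$ splits by Theorem \ref{thmToric} (1).

Choose levels $K=K_0\supset K_1\supset\cdots$ with trivial intersection. By
Theorem \ref{thmToric} (2), there are $c_n\in B^{K_{n+1}}$ of trace $1$ over
$B^{K_n}$ with $\|c_n\|\le1+2^{-n}$. The maps $b\mapsto\tr(c_nb)$ are
retractions $B^{K_{n+1}}\to B^{K_n}$. Their composites are compatible and
uniformly bounded, so they extend to a retraction $B\to B^K$.
\end{proof}

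\begin{dfn}[{\cite[\S3.3]{Jiang}}]\label{dfnLA}
For a chart $U$, put
\[
A^\la:=\varinjlim_{\mathbb{G}}\varinjlim_K
R\Gamma\bigl(K\times\Gamma,\,B\hot_{\QQ_p}\mO(\mathbb{G})\bigr).
\]
Here $\mathbb{G}$ runs over the small affinoid open subgroups of $G$, and
$\rho(K)\subset\mathbb{G}(\QQ_p)$. The group $\Gamma$ acts on $B$, and $K$ acts
by $(kf)(g)=k\bigl(f(\rho(k)^{-1}g)\bigr)$. Evaluation at $g=1$ embeds
$H^0(A^\la)$ into $B$, as the subspace of locally analytic vectors in
$B^\Gamma$.

The sheaf $\mO^\la$ is the quasi-coherent algebra on $\mX^\sm$ with sections
$A^\la$ on $U^\sm$. The stack $\mX^\la$ is its relative spectrum, with the
induced analytic structure.
\end{dfn}

\begin{rmk}
The complex $R\Gamma(\Gamma,B)$ is the pro-Kummer \'etale cohomology of
$\hat\mO$ on the tower over $U$, so $A^\la$ does not depend on the toric
coordinates. In \cite{Jiang} the charts are open subspaces. \'Etale charts give
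the same sheaf, because $B$ commutes with rational and finite \'etale base
change, and the cohomology of a small $K\times\Gamma$ is computed by a finite
resolution. Finally, solid group cohomology of a Banach representation is
computed by continuous cochains, and an exact complex of Banach spaces is exact
as a complex of solid modules. We may therefore calculate with Banach spaces.
\end{rmk}

\subsection{The period matrix}\label{subsecMatrix}

Fix a chart $U$. Write $\theta=\sum_i\theta_i\,d\log T_i$, and put
$\theta(y)=\sum_iy_i\theta_i$. In such formulas, $\gamma\in\Gamma$ stands for
its image in $\ZZ_p^d$. The Hodge-Tate filtration on $V\otimes B$, together with
its isomorphisms $\gr_j\cong\gr^jV_\dR\otimes B(-j)$, defines a point
$s\in\mY(B)$. Using the frame, we also view $s$ as a point of $H(B)$.

\begin{lem}\label{lemMatrix}
There is $\omega\in G(B)$ such that $s=N\omega$ and
\[
k(\omega)=\omega\rho(k)\quad(k\in K_U),\qquad
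\gamma(\omega)=\exp(-\theta(\gamma))\,\omega\quad(\gamma\in\Gamma).
\]
\end{lem}
\begin{proof}
Put $w_i=t^{-1}\log(T_i/[T_i^\flat])$. By \cite[\S\S2.3--2.4]{DLLZ}, the
sections of $\OB^+$ on $\varprojlim U_{K,m}$ are
$\mB_\dR^+(B)[[tw_1,\dots,tw_d]]$, and those of $\gr^j\OB$ are $t^jB[w]$. The
group $K_U$ fixes $w$, while $\gamma(w)=w-\gamma$ and
$\nabla w_i=t^{-1}d\log T_i$.

Take $\gr^0$ of the comparison isomorphism and use the frame. We get
\[
V\otimes B[w]\ \cong\ \bigoplus_jV^j\otimes t^{-j}B[w]\ \cong\ V\otimes B[w],
\]
where the last map drops the powers of $t$. The composite is a tensor
automorphism, hence an element $\Omega\in G(B[w])$. The graded connection has
components $\partial/\partial w_i$ on the left and
$\partial/\partial w_i+\theta_i$ on the right. Therefore
$\partial\Omega/\partial w_i=-\theta_i\Omega$. The $\theta_i$ commute and are
nilpotent, so
\[
\Omega=\exp(-\theta(w))\,\omega,\qquad\omega:=\Omega|_{w=0}.
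\]
Equivariance of the comparison gives $k(\Omega)=\Omega\rho(k)$ and
$\gamma(\Omega)=\Omega$. The two formulas follow.

It remains to identify $s$. The Hodge-Tate filtration is defined by the lattices
$\mathbb{M}=V\otimes\mB_\dR^+$ and
$\mathbb{M}^0=(V_\dR\otimes\OB^+)^{\nabla=0}$. Its $j$-th step is the image of
$\mathbb{M}\cap t^{-j}\mathbb{M}^0$ in $\mathbb{M}/t$
(\cite[\S2.2]{RCShimura}). Setting $w=0$ identifies $\mathbb{M}^0$ with
$V_\dR\otimes\mB^+_\dR$, and $\mathbb{M}$ with
$\sum_i\Fil^iV_\dR\otimes t^{-i}\mB^+_\dR$. Modulo $t$, the second
identification is $\omega$. So the $j$-th step is
$\omega^{-1}(\bigoplus_{i\le j}V^i\otimes B)$, and $\omega$ induces the
isomorphisms on graded pieces. This says that $s=N\omega$.
\end{proof}

\begin{dfn}[Good charts]
Put $r=\dim P^\std$. The variety $P^\std$ is rational over $\Cp$. We fix a
nonempty open subvariety $S\subset P^\std$, and identify it with a principal
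open subset of $\mA^r$ with coordinates $x=(x_1,\dots,x_r)$. For
$g_0\in G(\Cp)$, the map $x\mapsto Nxg_0$ is an open immersion $S\to H$. A chart
is \emph{good} if $s$ factors through one of these immersions. We then fix $g_0$
and regard $S$ as an open subspace of $H$.
\end{dfn}

Good charts cover $\mX^\sm$. Indeed, the translates of $S$ cover $H$. The map
$s$ is $\Gamma$-invariant, so their preimages descend to an open cover of
$|\Spa B|/\Gamma=\varprojlim_K|U_K|$. This cover can be refined by rational
subsets of finite level.

\subsection{Local structure of locally analytic Shimura varieties}
\label{subsecTube}

\begin{thm}\label{thmTube}
Let $U$ be a good chart. There are levels $K_n$ decreasing to $\{1\}$, and
affinoid open subspaces $Z_n\subset U_{K_n}\times S$, defined for all large $n$,
such that $Z_{n+1}$ maps into $Z_n$ and the following hold.

(1) The complex $A^\la$ is concentrated in degree $0$, and pull-back along $s$
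gives an isomorphism $\varinjlim_n\mO(Z_n)\cong A^\la\subset B$.

(2) This isomorphism identifies $\mX^\la\times_{\mX^\sm}U^\sm$ with
$\varprojlim_nZ_n$.

(3) If two geometric points of $Z_n$ lie over the same geometric point of
$U_{K_n}$, then their coordinates satisfy $|x-x'|\le|p|^n$.
\end{thm}
\begin{proof}
\emph{Step (A): change of variables.}
By Theorem \ref{thmInput} (1), the map
\[
\mA^d\times S\longrightarrow G,\qquad
(y,x)\longmapsto\exp(-\theta(y))\,x\,g_0
\]
is an open immersion over $U_0$, with image $NSg_0$. Let
$(\eta,\xi)\in B^d\times B^r$ be the coordinates of $\omega$. We regard $y$ and
$x$ as functions of $g$ near $1$, by taking the coordinates of $\omega g$. They
form a system of local coordinates along the unit section of $G_B$, where they
take the value $(\eta,\xi)$. Hence the system of the $B\hot\mO(\mathbb{G})$ and
the system of the
\[
D_n:=B\Bigl\langle\frac{y-\eta}{p^n},\frac{x-\xi}{p^n}\Bigr\rangle
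\]
are cofinal in each other. We take $n$ so large that the polydisc
$|x-\xi|\le|p|^n$ lies in $S$.

By Lemma \ref{lemMatrix}, small subgroups $K$ fix the function
$g\mapsto\omega g$, and $\gamma$ multiplies it on the left by
$\exp(-\theta(\gamma))$. Thus $K$ fixes $y$ and $x$, and
\[
\gamma(y)=y+\gamma,\quad\gamma(x)=x,\qquad
\gamma(\eta)=\eta+\gamma,\quad\gamma(\xi)=\xi .
\]

Choose levels $K_n$ decreasing to $\{1\}$, integers $m_n$ with
$m_n\mid m_{n+1}$, and tuples $\eta_n,\xi_n$ in $A_n:=A_{K_n,m_n}$ such that
\[
\|\eta-\eta_n\|\le|p|^{n+1},\qquad\|\xi-\xi_n\|\le|p|^{n+1}.
\]
This is possible by density. We take $m_n$ divisible by $p^{n+3}$, and divisible
enough for Theorem \ref{thmToric} (1) to apply to $K_n$. The group
$K_n\times\Gamma$ preserves both $D_n$ and $D_{n+1}$, and
\begin{equation}\label{eqColim}
A^\la=\varinjlim_nR\Gamma(K_n\times\Gamma,D_n).
\end{equation}

\emph{Step (B): cohomology.}
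Fix $n$ and let $j\in\{n,n+1\}$. Put $u=(y-\eta_n)/p^j$ and $v=(x-\xi_n)/p^j$.
Then $D_j=B\langle u,v\rangle$, and $K_n$ fixes $u$ and $v$. By Theorem
\ref{thmToric},
\[
R\Gamma(K_n,D_j)=B^{K_n}\langle u,v\rangle
=\widehat{\bigoplus}_\alpha A_n\langle u,v\rangle\,T^\alpha .
\]
Let $\gamma_1,\dots,\gamma_d$ be the standard generators of $m_n\Gamma$. The
cohomology of this group is the Koszul complex of the $\gamma_i-1$. On the
summand indexed by $\alpha$, the element $\gamma_i$ acts as
\[
\zeta_{i,\alpha}\exp(\delta_i),\qquad
\delta_i:=m_n\frac{\partial}{\partial y_i}
=\frac{m_n}{p^j}\frac{\partial}{\partial u_i}.
\]
Here $\zeta_{i,\alpha}$ is a root of unity, equal to $1$ exactly when
$\alpha_i=0$. We have $\|\delta_i\|\le|p|^2$.

Suppose that $\alpha_i\ne0$. Then $|\zeta_{i,\alpha}-1|\ge|p|$, while
$\|\exp(\delta_i)-1\|\le|p|^2$. So $\gamma_i-1$ is invertible on this summand,
with inverse of norm at most $|p|^{-1}$. This bound is independent of $\alpha$.
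Hence the completed sum over all $\alpha\ne0$ is acyclic.

On the summand $\alpha=0$, we have
\[
\gamma_i-1=\delta_i\bigl(1+\delta_i/2!+\delta_i^2/3!+\cdots\bigr).
\]
The second factors are invertible and commute with all the $\delta_{i'}$. So
$R\Gamma(K_n\times m_n\Gamma,D_j)$ is the Koszul complex of the $\delta_i$. This
is the de Rham complex of $A_n\langle u,v\rangle$ over $A_n\langle v\rangle$,
and the identification is compatible with passing from $j=n$ to $j=n+1$.

The $H^0$ of this complex is $A_n\langle v\rangle$. The map from $j=n$ to
$j=n+1$ restricts forms to a smaller polydisc, and it is zero on higher
cohomology. Indeed, the usual Poincar\'e homotopy divides a form of total degree
$e>0$ in the $u_i$ and $du_i$ by $e$. Restriction multiplies its norm by at most
$|p|^e$, so the homotopy becomes bounded.

Taking invariants under the finite group $\Delta:=\Gamma/m_n\Gamma$ is exact.
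Thus the transition maps in \eqref{eqColim} vanish on higher cohomology, and
\[
A^\la=\varinjlim_nA_n\Bigl\langle\frac{x-\xi_n}{p^n}\Bigr\rangle^{\Gamma}.
\]

\emph{Step (C): the tubes.}
Since $\Gamma$ fixes $\xi$, we have $\|\sigma\xi_n-\xi_n\|\le|p|^{n+1}$ for
$\sigma\in\Delta$. So the polydisc $|x-\xi_n|\le|p|^n$ over $U_{K_n,m_n}$ is the
preimage of
\[
Z_n:=\Bigl\{\Bigl|\prod_{\sigma\in\Delta}(x_i-\sigma\xi_{n,i})\Bigr|
\le|p|^{n\cdot\#\Delta}\ \text{ for }1\le i\le r\Bigr\}
\subset U_{K_n}\times\mA^r .
\]
This open subspace is affinoid, because the polynomials are monic. It lies in
$U_{K_n}\times S$, as one sees after pulling back to $\Spa B$. Since
$A_n^\Delta=A_{K_n}$, the $\Delta$-invariant functions on the polydisc are
$\mO(Z_n)$. Evaluation at $g=1$ sends $x$ to $\xi$, so it is pull-back along
$s$. This proves (1). The description by polydiscs also gives (3), and shows
that $|x-\xi_n|\le|p|^{n+1}$ over $Z_{n+1}$.

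For (2), we must check that the analytic structure of
$\varinjlim_n(\mO(Z_n),\mO^+(Z_n))_\square$ is induced from $A^\sm$. Let
$f\in\mO^+(Z_n)$. Expand $f$ in $(x-\xi_n)/p^n$ with coefficients in
$A_n^\circ$, and let $f_0$ be the constant term. The polynomial
$Q(z)=\prod_{\sigma\in\Delta}(z-\sigma f_0)$ is monic with coefficients in
$A_{K_n}^\circ$. Over $Z_{n+1}$ we have $|f-f_0|\le|p|$, so $Q(f)$ is
topologically nilpotent there. We conclude by Theorem \ref{thmFound} (2).
\end{proof}

\begin{dfn}
By Theorem \ref{thmTube} (1), the point $s\in H(B)$ of the variety $H$ lies in
the subset $H(A^\la)$. That is, the Hodge-Tate filtration and its graded
isomorphisms are defined over the subsheaf $\mO^\la\subset\hat\mO$. Over
$\hat\mO$, these data are independent of the chart and
$\underline{\Gal_L}$-equivariant. By injectivity, the same holds over $\mO^\la$.
The resulting map
\[
\pi^\la_{\GM\HT}:\mX^\la\to\mY\to\Per/G
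\]
is the \emph{Grothendieck-Messing-Hodge-Tate period map} of
\cite[\S3.4]{Jiang}.
\end{dfn}

Let $\mG_K$, $\mG^\sm$ and $\mG^\la$ be the pull-backs of $\mG$ to $\mX_K$,
$\mX^\sm$ and $\mX^\la$. The period map is the quotient of a $G$-equivariant map
$\mG^\la\to\Per$ over $\mF$.

\begin{cor}\label{corKey}
(1) The map $\mG^\la\to\mG^\sm$ is a $!$-surjection, and the map
$\mG^\la\to\mG^\sm\times_\mF\Per$ is a monomorphism.

(2) Let $(e,q)$ and $(e',q')$ be $A$-points of $\mG^\sm\times_\mF\Per$. Suppose
that $(e,q)$ lies in $\mG^\la$, and that $e$ and $e'$ are close in every
$\mG_K$. Then $(e',q')$ lies in $\mG^\la$ if and only if $q$ and $q'$ are close.
\end{cor}
\begin{proof}
(1) The $!$-surjection $\Spa B\to U^\sm$ of Lemma \ref{lemCover} factors through
$\AnSpec A^\la$, which gives the first claim. The second map is a base change of
$\mX^\la\to\mX^\sm\times_\mX\mY$. Over a good chart, this is the limit of the
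open immersions $Z_n\to U_{K_n}\times H$.

(2) The assertion is local on $A$. We may thus lift the images of $e$ and $e'$
in $\mX^\sm$ to points of $U^\sm$ that are close in every $U_K$, for some good
chart $U$. We have $\mG\times_\mF\Per=\mG\times_\mX\mY$, so our two points
induce points $z_n,z_n'$ of $U_{K_n}\times_\mX\mY=U_{K_n}\times H$. Since $e$
and $e'$ are close, $q$ and $q'$ are close if and only if $z_n$ and $z'_n$ are
close for all $n$. By hypothesis, $z_n$ lies in $Z_n$.

If $z_n'$ is close to $z_n$ for all $n$, then it lies in the open subspace $Z_n$
too. Hence $(e',q')$ lies in $\mG^\la$. Conversely, suppose that $z'_n$ lies in
$Z_n$ for all $n$. By Lemma \ref{lemClose} and Theorem \ref{thmTube} (3), we
have $|x-x'|\le|p|^n$ on $\Spa A$ for all $n$. So $z_n$ and $z'_n$ are close,
again by Lemma \ref{lemClose}.
\end{proof}

\subsection{The Cartesian squares}\label{subsecProof}

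\begin{proof}[Proof of Theorem \ref{thmMain}]
We construct the squares on the $G$-torsors, and then divide by $G$.

\emph{Step (A): the maps.}
Consider either case of \eqref{eqCases}. Let $\mD_K$ be the corresponding de
Rham stack at level $K$, and put $\mD^\sm=\varprojlim_K\mD_K$. The map
$\mX_K\to\mX$ is log \'etale, and \'etale away from the boundary. Lemma
\ref{lemGroupoid} (resp.\ Theorem \ref{thmDR}) therefore gives
$\mX_K=\mX\times_\mD\mD_K$. In the limit, $\mX^\sm=\mX\times_\mD\mD^\sm$. Put
$\bar\mG^\sm=\bar\mG\times_\mD\mD^\sm$. By Proposition \ref{propFinite},
\begin{equation}\label{eqSmooth}
\mG^\sm=\bar\mG^\sm\times_{\mF^\natural}\mF .
\end{equation}

Both maps $\mG^\la\to\mG^\sm\to\bar\mG^\sm$ are $!$-surjections. For the first
this is Corollary \ref{corKey} (1). The second is a base change of $\mX\to\mD$,
which is a $!$-surjection by definition (resp.\ by Corollary \ref{corCp}).

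Two points of $\mG^\la$ with the same image in $\bar\mG^\sm$ are close in $\mG$
and in every $\mX_K$, hence in every $\mG_K$. By Corollary \ref{corKey} (2),
they have the same image in $\Per^\dR$. As $\Per^\dR$ is $0$-truncated, the map
$\mG^\la\to\Per^\dR$ descends uniquely to $\bar\mG^\sm$. In particular, it
descends uniquely to $\mG^\sm$.

Equality of maps to a $0$-truncated stack can be tested after a $!$-surjection.
So the descended maps are $G\times\underline{\Gal_L}$-equivariant, and they lie
over the given maps to $\mF^\dR$. We obtain an equivariant commutative diagram
\begin{equation}\label{eqAll}
\begin{tikzcd}
\mG^\la\arrow[r]\arrow[d]&\Per\arrow[d]\\
\mG^\sm\arrow[r]\arrow[d]&\Per^{\dR/\mF}\arrow[r]\arrow[d]&\mF\arrow[d]\\
\bar\mG^\sm\arrow[r]&\Per^\dR\times_{\mF^\dR}\mF^\natural\arrow[r]&\mF^\natural.
\end{tikzcd}
\end{equation}

\emph{Step (B): the squares of \eqref{eqAll}.}
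The lower right square is Cartesian by definition, and the lower rectangle is
Cartesian by \eqref{eqSmooth}. Hence so is the lower left square.

For the upper square, we compare $\mG^\la$ with
$\mG^\sm\times_{\Per^{\dR/\mF}}\Per$. Both are substacks of
$\mG^\sm\times_\mF\Per$: the first by Corollary \ref{corKey} (1), and the second
because $\Per^{\dR/\mF}\to\mF$ is $0$-truncated. Let $(e,q')$ be a point of
$\mG^\sm\times_\mF\Per$. Locally, $e$ lifts to a point $(e,q)$ of $\mG^\la$. By
construction, $(e,q')$ lies in the second substack exactly when $q$ and $q'$ are
close. By Corollary \ref{corKey} (2), this holds exactly when it lies in
$\mG^\la$. So the upper square is Cartesian.

Now divide \eqref{eqAll} by $G$. In the first case of \eqref{eqCases}, we obtain
the left square of \eqref{eqTop} and, by Remark \ref{rmkRelative}, the diagram
\eqref{eqBottom}. In the second case, the two left squares together give
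\eqref{eqOpen}.

\emph{Step (C): the right square of \eqref{eqTop}.}
The action $*_\HT$ is transitive on the fibers of $\Per\to\mF$, and a point
above $z\in\Fl$ has stabilizer $N_z$. This gives a canonical isomorphism
\[
\Per\times_\mF\Per\cong\Per\times_\Fl(G^0/N^0).
\]
In other words, we have a Cartesian morphism of groupoids from
$\Per\times_\mF\Per$ to $G^0/N^0$. It is $\underline{\Gal_L}$-equivariant and
$*_\GM$-invariant. It remains Cartesian on the overconvergent neighborhoods of
the unit sections. By Theorem \ref{thmDR} and Lemma \ref{lemGroupoid},
\[
\Per=\Per^{\dR/\mF}\times_{\Fl/(\fg^0/\fn^0)^\dagger}\Fl .
\]
Dividing $\Per$ and $\Per^{\dR/\mF}$ by $G$ gives the required square.

\emph{Step (D): the perfectoid case.}
Suppose that $\mX_\infty^\circ$ represents
$\varprojlim_K\mX_K^{\circ,\diamond}$. For a chart $U$ away from the boundary,
the compatible maps $\Spa B\to\mX^\circ_K$ factor through $\mX^\circ_\infty$,
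since $B$ is perfectoid. By Lemma \ref{lemCover},
$\mX^\circ_\infty\to\mX^{\circ,\sm}$ is a $!$-surjection. Corollary \ref{corCp}
and Lemma \ref{lemLimit} now give
$(\mX^\circ_\infty)^\dR\cong\mX^{\circ,\dR,\sm}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGT} A.~Abbes, M.~Gros and T.~Tsuji,
\emph{The $p$-adic Simpson correspondence},
Ann. of Math. Stud. 193, 2016.

\bibitem{And} G.~Andreychev,
\emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic
spaces}, arXiv:2105.12591.

\bibitem{ABLRS} J.~Ansch\"utz, G.~Bosco, A.-C.~Le Bras,
J.~E.~Rodr\'iguez Camargo and P.~Scholze,
\emph{Analytic de Rham stacks of Fargues-Fontaine curves}, preprint, 2025.

\bibitem{ALRS} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and
P.~Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem{BC} L.~Berger and P.~Colmez,
\emph{Th\'eorie de Sen et vecteurs localement analytiques},
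Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{BS} B.~Bhatt and P.~Scholze,
\emph{Projectivity of the Witt vector affine Grassmannian},
Invent. Math. 209 (2017).

\bibitem{DLLZfound} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu,
\emph{Logarithmic adic spaces: some foundational results},
in: $p$-adic Hodge theory, singular varieties, and non-abelian aspects,
Simons Symposia, 2023.

\bibitem{DLLZ} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu,
\emph{Logarithmic Riemann-Hilbert correspondences for rigid varieties},
J. Amer. Math. Soc. 36 (2023).

\bibitem{DRC} G.~Dospinescu and J.~E.~Rodr\'iguez Camargo,
\emph{A Jacquet-Langlands functor for $p$-adic locally analytic
representations}, preprint, 2024.

\bibitem{Harris} M.~Harris,
\emph{Functorial properties of toroidal compactifications of locally symmetric
varieties}, Proc. London Math. Soc. 59 (1989).

\bibitem{Jiang} Y.~Jiang,
\emph{Differential operators on locally analytic Shimura varieties},
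arXiv:2604.09116.

\bibitem{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine-Illusie},
in: Algebraic analysis, geometry, and number theory, 1989.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory},
Ann. of Math. Stud. 170, 2009.

\bibitem{Mann} L.~Mann,
\emph{A $p$-adic 6-functor formalism in rigid-analytic geometry},
arXiv:2206.02022.

\bibitem{Milne} J.~S.~Milne,
\emph{Canonical models of (mixed) Shimura varieties and automorphic vector
bundles}, in: Automorphic forms, Shimura varieties, and $L$-functions I, 1990.

\bibitem{Mumford} D.~Mumford,
\emph{Hirzebruch's proportionality theorem in the non-compact case},
Invent. Math. 42 (1977).

\bibitem{Pan} L.~Pan,
\emph{On locally analytic vectors of the completed cohomology of modular
curves}, Forum Math. Pi 10 (2022).

\bibitem{QS} T.~Qiu and B.~Su,
\emph{Locally analytic vectors in the completed cohomology of unitary Shimura
curves}, arXiv:2505.10290.

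\bibitem{QY} T.~Qiu and J.~Yu,
\emph{On the surjectivity of the geometric Sen map of perfectoid torsors},
arXiv:2609.08287.

\bibitem{RCSen} J.~E.~Rodr\'iguez Camargo,
\emph{Geometric Sen theory over rigid analytic spaces}, arXiv:2205.02016.

\bibitem{RCShimura} J.~E.~Rodr\'iguez Camargo,
\emph{Locally analytic completed cohomology}, arXiv:2209.01057.

\bibitem{RCdR} J.~E.~Rodr\'iguez Camargo,
\emph{The analytic de Rham stack in rigid geometry}, arXiv:2401.07738.

\bibitem{Scholze} P.~Scholze, \emph{Perfectoid spaces},
Publ. Math. Inst. Hautes \'Etudes Sci. 116 (2012).

\bibitem{Wang} Y.~Wang,
\emph{A $p$-adic Simpson correspondence for rigid analytic varieties},
arXiv:2101.00263.

\end{thebibliography}
\end{document}
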